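\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathbb{H}(n)}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ito}{It\^{o}}

\begin{document}

\title{Dyson Brownian motion and mean curvature from a $2\times 2$ matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Inauen and Menon obtained Dyson Brownian motion for every $\beta\in(0,\infty]$ by rescaling the part of Hermitian Brownian motion that is normal to the isospectral orbits. They also showed that the orbits move by $-\frac12$ times their mean curvature when $\beta=\infty$. We derive both theorems from the characteristic equation of one $2\times2$ matrix.
\end{abstract}

\maketitle

\section{Introduction}
Let $\beta\in(0,\infty]$ and let $B_1,\ldots,B_n$ be independent standard Brownian motions. The subject of this note is Dyson Brownian motion, the system
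\begin{equation}\label{e:dyson}
d\lambda_j=\sqrt{\frac2\beta}\,dB_j+b_j(\lambda)\,dt,
\qquad
b_j(\lambda)=\sum_{k\neq j}\frac1{\lambda_j-\lambda_k},
\end{equation}
posed in the chamber $\mathcal W_n=\{\lambda\in\R^n:\lambda_1<\cdots<\lambda_n\}$. We give a short proof that a certain matrix diffusion has these dynamics as its spectrum, and we begin with the history of that result.

Dyson found matrix models for $\beta=1,2,4$ and computed the drift by perturbation theory~\cite{Dyson}. Models for other values of $\beta$ are due to Allez, Bouchaud and Guionnet~\cite{ABG} and to Holcomb and Paquette~\cite{HP}. The latter authors observed that $\beta$ may be tuned by rescaling the diagonal part of the noise in the eigenbasis. Huang, Inauen and Menon~\cite{HIM} expressed this rescaling through projections onto the tangent and normal spaces of isospectral orbits, and identified the drift with mean curvature. Their results are Theorems~\ref{t:dyson} and~\ref{t:mcf} below.

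We know of two routes to these theorems. The proof in~\cite{HIM} realizes each orbit as a quotient of $U(n)$, describes its tangent spaces by commutators, and obtains smoothness of the projections from a contour integral. It then sums Hadamard's variation formulae over a fixed basis to find the drift, and computes the second fundamental form in a separate calculation. The other route~\cite{Huang} passes through the theory of Brownian motion under Riemannian submersions~\cite{Pauwels}, where the drift is given by the mean curvature of the orbits, or equivalently by the gradient of their log-volume~\cite{Carne,Pacini}. That quantity must then be computed. Analogues and extensions appear in~\cite{CM,MSV,MY}, and in Mundo's construction of radial Dunkl and Heckman--Opdam processes~\cite{Mundo}. We have not seen the proofs in~\cite{Mundo}, so our comparison is with the two routes just described.

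Our proof replaces all of these ingredients by the equation
\begin{equation}\label{e:quadratic}
(x-\lambda_k)(x-\lambda_l)=\frac{s^2}{2}.
\end{equation}
The \Ito\ correction and the mean curvature are both traces. It therefore suffices to follow the eigenvalues along the lines of one orthonormal basis, which we may choose afresh at each point. In the basis supplied by the eigenvectors, at most two eigenvalues move along each line, and when two move they are the roots of~\eqref{e:quadratic}. The first order terms give the orbits, the projections and the noise. The second order terms give the drift and the mean curvature.

Equation~\eqref{e:quadratic} is the textbook two-level case of perturbation theory, and working in the eigenbasis goes back to Dyson. Reading \Ito's formula from the second order behaviour of curves is the theme of~\cite{AB}. What we add is the observation that the two-level case is enough for the whole construction.

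\section{Statement of results}
\subsection{The model}
Give the space $\Hn$ of Hermitian matrices the inner product $\langle A,A'\rangle=\Tr(AA')$. Let $V\subset\Hn$ consist of the matrices with $n$ distinct eigenvalues, and let $\lambda:V\to\mathcal W_n$ list these in increasing order. By the spectral theorem, the orbit
\[
\Sigma_M=\{QMQ^*:Q\in U(n)\}
\]
is the level set of $\lambda$ through $M\in V$. Write $P_M$ and $P_M^\perp$ for the orthogonal projections onto its tangent and normal spaces at $M$.

Let $X$ be a standard Brownian motion in $\Hn$ and fix $M_0\in V$. The model of~\cite{HIM} is the \Ito\ equation
\begin{equation}\label{e:model}
dM_t=\sigma_{M_t}\,dX_t,
\qquad
\sigma_M=P_M+cP_M^\perp,
\qquad
c=\sqrt{2/\beta},
\end{equation}
with $c=0$ if $\beta=\infty$. It has a unique maximal solution in $V$, defined on an interval $[0,\tau_\beta)$ (Lemma~\ref{l:orbits}).

\begin{theorem}[\cite{HIM}]\label{t:dyson}
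For every $\beta\in(0,\infty]$ there are independent standard Brownian motions $B_1,\ldots,B_n$ such that $\lambda(M_t)$ satisfies~\eqref{e:dyson} on $[0,\tau_\beta)$.
\end{theorem}

The lifetime $\tau_\beta$ is the first collision time of the eigenvalues, and it is almost surely infinite for $\beta\geq1$ (Lemma~\ref{l:lifetime}).

\subsection{Tangential noise and mean curvature}
Let $\Sigma$ be a submanifold of Euclidean space. If $\gamma$ is a curve in $\Sigma$ with velocity $E$ at $\gamma(0)=M$, the second fundamental form $\mathrm{II}(E,E)$ is the normal part of $\gamma''(0)$. The mean curvature vector $H_M$ is the sum of $\mathrm{II}(E,E)$ over an orthonormal basis of $T_M\Sigma$.

The link between $H$ and tangential \Ito\ noise is due to Stroock and others~\cite{Stroock}, and is illustrated in~\cite{HIM} by the sphere. A tangential step of length $s$ from a sphere of radius $r$ ends at radius $\sqrt{r^2+s^2}\approx r+s^2/2r$. Thus tangential noise on a two-dimensional sphere produces the outward drift $1/r$, which is $-\frac12H$.

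This example also explains our proof, although the proof does not depend on it. Rotating two eigenvectors of $M$ into each other sweeps out a round two-dimensional sphere in $\Sigma_M$, of radius $|\lambda_k-\lambda_l|/\sqrt2$. These are the curvature spheres of isoparametric geometry~\cite{Terng}. Their tangent planes at $M$ form an orthogonal decomposition of $T_M\Sigma_M$, and~\eqref{e:quadratic} is Pythagoras' theorem for the sphere of the pair $\{k,l\}$. Each sphere accounts for one pair interaction in~\eqref{e:dyson}.

\subsection{Motion by mean curvature}
Put $\Lambda_t=\diag\lambda(M_t)$, and parametrize the orbit at time $t$ by the initial orbit:
\[
F_t:\Sigma_{M_0}\to\Sigma_{M_t},
\qquad
F_t(Q\Lambda_0Q^*)=Q\Lambda_tQ^*.
\]

\begin{theorem}[\cite{HIM}]\label{t:mcf}
Let $\beta=\infty$. The eigenvalues of $M_t$ are deterministic and satisfy $\dot\lambda=b(\lambda)$ for all $t\geq0$. The maps $F_t$ are diffeomorphisms, and
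\begin{equation}\label{e:mcf}
\partial_tF_t=-\tfrac12H_{F_t},
\end{equation}
where $H_M$ is the mean curvature vector of $\Sigma_M$ at $M$.
\end{theorem}

For the mean curvature flow of general isoparametric submanifolds, see Liu and Terng~\cite{LT}.

\section{Proofs}
Besides \Ito's formula, we use three textbook facts from stochastic calculus~\cite{IW,RY}.
\begin{enumerate}
\item[(a)] An \Ito\ equation with smooth coefficients on an open set $V$ has a unique maximal strong solution. If its lifetime is finite, its path lies in no compact subset of $V$.
\item[(b)] Continuous local martingales that start at $0$ and have covariations $\delta_{jk}t$ are independent standard Brownian motions (L\'evy).
\item[(c)] A continuous local martingale on $[0,\tau)$ is a time-changed Brownian motion. In particular, almost surely it does not tend to $-\infty$ as $t\uparrow\tau$.
\end{enumerate}

The implicit function theorem, applied at the simple roots of the characteristic polynomial, shows that $V$ is open and $\lambda$ is smooth. Given $M\in V$, choose orthonormal eigenvectors with $Mu_j=\lambda_ju_j$. The matrices
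\[
E_{kk}=u_ku_k^*,
\qquad
E_{kl}=\frac{u_ku_l^*+u_lu_k^*}{\sqrt2},
\qquad
E_{lk}=\frac{i(u_ku_l^*-u_lu_k^*)}{\sqrt2}
\qquad(k<l)
\]
form an orthonormal basis of $\Hn$.

\begin{lemma}\label{l:key}
At the point $M$, for all $j$ and $m$,
\begin{equation}\label{e:key}
\nabla\lambda_j=E_{jj},
\qquad
D^2\lambda_j(E_{mm},E_{mm})=0,
\qquad
\sum_{k\neq l}D^2\lambda_j(E_{kl},E_{kl})=2b_j(\lambda),
\end{equation}
where the sum runs over ordered pairs.
\end{lemma}

\begin{proof}
Write all matrices in the basis $u_1,\ldots,u_n$, and take $s$ small, so that the order of the eigenvalues is preserved. Adding $sE_{mm}$ to $M$ shifts $\lambda_m$ by $s$ and fixes the other eigenvalues. For $k\ne l$, adding $sE_{kl}$ changes only the block
\[
\begin{pmatrix}\lambda_k&sz\\ s\bar z&\lambda_l\end{pmatrix},
\qquad |z|^2=\tfrac12,
\]
whose eigenvalues are the roots of~\eqref{e:quadratic}. The root $x$ near $\lambda_k$ satisfies
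\[
x-\lambda_k=\frac{s^2/2}{x-\lambda_l}=\frac{s^2}{2}\,\frac1{\lambda_k-\lambda_l}+o(s^2),
\]
and the other root is obtained by exchanging $k$ and $l$.

The terms linear in $s$ give the first identity in~\eqref{e:key}, and the quadratic terms give the other two. Indeed, the only directions that contribute to the sum are $E_{jk}$ and $E_{kj}$ with $k\neq j$, and each contributes $1/(\lambda_j-\lambda_k)$.
\end{proof}

\begin{lemma}\label{l:orbits}
The orbit $\Sigma_M$ is an embedded submanifold. The $E_{jj}$ span its normal space at $M$, and the $E_{kl}$ with $k\neq l$ span its tangent space. Equation~\eqref{e:model} has a unique maximal strong solution in $V$.
\end{lemma}

\begin{proof}
The orbit is a level set of $\lambda$, and the gradients $\nabla\lambda_j=E_{jj}$ are orthonormal. This proves the first two statements. It also shows that $P_M^\perp=\sum_j\langle\nabla\lambda_j,\cdot\,\rangle\nabla\lambda_j$ is smooth on $V$, so (a) applies.
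\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:dyson}]
\Ito's formula gives, on $[0,\tau_\beta)$,
\[
d\lambda_j=\langle\nabla\lambda_j,\sigma\,dX\rangle+\frac12\sum_E D^2\lambda_j(\sigma E,\sigma E)\,dt,
\]
where $E$ runs over an orthonormal basis of $\Hn$. The sum is a trace, so at each instant we may evaluate it in the basis $\{E_{kl}\}$ of $M_t$. No regularity of the eigenvectors is needed for this. The symmetric operator $\sigma$ multiplies each $E_{mm}$ by $c$ and fixes the other basis elements. Hence~\eqref{e:key} yields
\[
d\lambda_j=c\,\langle\nabla\lambda_j,dX\rangle+b_j(\lambda)\,dt.
\]
Set $B_j(t)=\int_0^t\langle\nabla\lambda_j(M_s),dX_s\rangle$, reading $\nabla\lambda_j(M_0)$ for the integrand when $s\geq\tau_\beta$. The $n$ integrands are orthonormal at all times, so the $B_j$ are independent standard Brownian motions by (b).
\end{proof}

The next lemma is not needed for Theorem~\ref{t:dyson}. Its proof is McKean's well-known argument~\cite{McKean,RS}, which is quoted in~\cite{HIM} and included here for completeness.

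\begin{lemma}\label{l:lifetime}
On $\{\tau_\beta<\infty\}$, the matrix $M_t$ converges as $t\uparrow\tau_\beta$ to a matrix with a repeated eigenvalue. If $\beta\in[1,\infty]$, then $\tau_\beta=\infty$ almost surely.
\end{lemma}

\begin{proof}
The limit exists because $\sigma$ is bounded, and it lies outside $V$ by (a).

Let $h=\prod_{k<l}(\lambda_l-\lambda_k)$ and $S=\log h$, so that $\nabla S=b$. The polynomial $\Delta h$ is antisymmetric, hence divisible by $h$, and has lower degree than $h$. It is therefore zero, which means $\Delta S=-|b|^2$. By Theorem~\ref{t:dyson} and \Ito's formula,
\[
dS=c\,b\cdot dB+(1-1/\beta)\,|b|^2\,dt.
\]
For $\beta\geq1$ the drift is nonnegative, so by (c) the event that $S\to-\infty$ as $t\uparrow\tau_\beta$ is null. By the first statement, this event contains $\{\tau_\beta<\infty\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:mcf}]
Theorem~\ref{t:dyson} with $c=0$ and Lemma~\ref{l:lifetime} give $\dot\lambda=b(\lambda)$ on $[0,\infty)$. This ODE has a unique solution, so the eigenvalues are deterministic. The formula $F_t(A)=\sum_j\lambda_j(M_t)\nabla\lambda_j(A)$ shows that $F_t$ is well defined and smooth, and exchanging the times $0$ and $t$ gives its smooth inverse.

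Each $\lambda_j$ is constant along a curve in $\Sigma_M$. Differentiating twice, we find $\langle\nabla\lambda_j,\mathrm{II}(E,E)\rangle=-D^2\lambda_j(E,E)$ for every tangent vector $E$. Sum this over the $E_{kl}$ with $k\neq l$ and use~\eqref{e:key} to get
\[
H_M=-2\sum_jb_j(\lambda)\,u_ju_j^*.
\]
At $M=Q\Lambda_tQ^*$ we may take the $u_j$ to be the columns of $Q$. The right-hand side is then $-2Q\dot\Lambda_tQ^*$, which proves~\eqref{e:mcf}.
\end{proof}

\end{document}
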